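\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tC}{\widetilde C}
\newcommand{\tV}{\widetilde V}
\newcommand{\tA}{\widetilde A}
\newcommand{\tU}{\widetilde U}
\newcommand{\tF}{\widetilde F}
\newcommand{\tw}{\widetilde\omega}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Global Prym--Torelli for cyclic coverings of genus $3$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
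\maketitle

\section{Introduction}

This paper concerns connected unramified cyclic coverings $f:\tC\to C$ of degree $d$ of smooth complex projective curves of genus $g$. The Prym variety $P$ of $f$ is the identity component of the kernel of the norm map $J\tC\to JC$. It inherits a polarization $\tau$ from $J\tC$, and the Prym--Torelli problem asks whether $(P,\tau)$ determines $f$. In modular terms, let $\cR_{g,d}$ be the moduli space of pairs $(C,\langle\eta\rangle)$, where $\eta\in JC$ has order $d$. The question is whether the Prym map
\[
\cP_{g,d}:\cR_{g,d}\longrightarrow \mathcal A_{(d-1)(g-1)}^{(1,\dots,1,d,\dots,d)}
\]
is injective.

For $g=2$, Naranjo, Ortega and Spelta \cite{nos} proved generic injectivity when $d\ge 11$ and $(d-1)/2$ are prime. Their method was extended to other degrees and to hyperelliptic curves of any genus, with global injectivity on the hyperelliptic locus in many cases (\cite{nops}, \cite{bnos}, \cite{sh}). These proofs lift the hyperelliptic involution to find a Jacobian inside $P$, and then apply the classical Torelli Theorem. No such Jacobian is available for other curves.

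Bor\'owka, Naranjo, Ortega and Shatsila \cite{bnos} showed that $\cP_{3,d}$ is generically finite exactly when $d\ge4$, and conjectured generic injectivity for $g\ge3$ and $d\ge4$. Bor\'owka and Shatsila \cite{bs} proved this for $g\ge7$ by an infinitesimal argument. They leave open both small genus and global injectivity. We treat the two questions together in genus $3$:

\begin{thm}\label{main}
The Prym map $\cP_{3,d}$ is injective for every $d\ge5$. That is, every unramified cyclic covering of degree at least $5$ of a curve of genus $3$ is determined, up to isomorphism, by its polarized Prym variety.
\end{thm}

\begin{rem}
There is no generality assumption on the covering and no arithmetic assumption on $d$. For $d=2,3$ the general fibre of $\cP_{3,d}$ has positive dimension. So $d=4$ is the only degree in genus $3$ that is not decided here.
\end{rem}

The proof reconstructs the covering from the cubic Taylor coefficients of the theta functions of $(P,\tau)$. Let $C$ be a plane quartic, and let $\Gamma$ be the intersection of its theta divisor with the translate by $\eta$. Then $\Gamma$ is a double covering of a curve $T$ of bidegree $(3,3)$ in $|K_C+\eta|\times|K_C-\eta|$. This is the construction of Recillas \cite{re} (see also \cite{br}, \cite{bse}), and it determines $(C,\eta)$.

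In the first step we recover the covering automorphism, following \cite{nos}, \cite{bnos}, \cite{bs}, and a distinguished line bundle on $P$. In the second step we compute the cubic terms of its sections by Fay's formulas. In the third step we find $T$ in the locus where certain components of a cubic term acquire prescribed linear factors. In the fourth step other components of the cubic terms give the double covering. The identities behind the last two steps concern three arbitrary translates of the theta divisor of a plane quartic, and they are proved in Section \ref{three}. The last two sections deal with bielliptic coverings and with hyperelliptic curves.

\section{Set-up and notations}

Except in the first step of the proof and in Section \ref{hyp}, $C$ is non-hyperelliptic of genus $3$. Line bundles are written additively. We put $K=K_C$ and $H=H^0(K)$, and we view $C$ as a quartic $\{\Phi=0\}$ in the plane with linear forms $H$. Sections of $2K$ and $3K$ are thus conics and cubics. For $0\ne\beta\in JC$ the space $V_\beta=H^0(K+\beta)$ has dimension $2$.

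\subsection{Szeg\H o kernels.}
In $J=\Pic^2(C)$ consider the smooth surface $\Theta_\beta=\{L\mid h^0(L+\beta)>0\}$, the divisor of a theta function $\theta_\beta$. The Szeg\H o kernel of $L+\beta$ is
\begin{equation}\label{szego}
S_{L+\beta}(x,y)=\frac{\theta_\beta(L+y-x)}{\theta_\beta(L)\,E(x,y)},
\end{equation}
where $E(x,y)\sim x-y$ is the prime form. It is a section of $L+\beta$ in $x$ and of $K-L-\beta$ in $y$, with a simple pole on the diagonal. One has $S_{K-L}(x,y)=-S_L(y,x)$. For $L\in\Theta_\beta$ we have $\theta_\beta S_{L+\beta}=s(x)t(y)$ and $d\theta_\beta=\pm st$, where $s$ and $t$ generate $H^0(L+\beta)$ and $H^0(K-L-\beta)$.

On a curve of any genus, formulas (38) and (39) of \cite[Ch.~II]{fay} give the third derivative of $\log\theta$, as a differential in three points:
\begin{equation}\label{fay}
\pm\, d^3\log\theta\,(x,y,z)=S(x,z)S(y,x)S(z,y)+S(z,x)S(x,y)S(y,z).
\end{equation}

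Given points $\alpha_i\in JC$, we use the subscript $i$ for the objects $\Theta_i,\theta_i,S_i,s_i,t_i$ attached to $\alpha_i$. We put $u_i=d\log\theta_i$, so that $u_i-u_j$ is an $H$-valued rational function on $J$. We regard $M_{ij}=H^0(\mathcal O_J(\Theta_i+\Theta_j))$ as an $8$-dimensional space of rational functions.

\subsection{Two translates.}\label{two}
Suppose that $\alpha=\alpha_3-\alpha_1$ has order at least $5$, possibly infinite. Put
\[
V=V_\alpha,\qquad \tV=V_{-\alpha},\qquad \Gamma=\Theta_1\cap\Theta_3,\qquad \rho(L)=K-L-\alpha_1-\alpha_3 .
\]
The curve $\Gamma$ is connected of arithmetic genus $7$. The involution $\rho$ exchanges $\Theta_1$ and $\Theta_3$ and acts trivially on $M_{13}$. The system $|\Theta_1+\Theta_3|$ embeds the Kummer variety $J/\rho$. Let $T$ be the image of
\[
\Gamma\longrightarrow \PP(V)\times\PP(\tV),\qquad L\longmapsto(\omega_L,\tw_L)=(s_3t_1,\,s_1t_3).
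\]
We write $\mathcal O(a,b)$ also for the pull-back of this sheaf to $\Gamma$. By a \emph{general} point $t=(\omega,\tw)$ of $\PP(V)\times\PP(\tV)$ we shall mean a point outside a finite union of fibres of the two projections.

The curve $\Gamma$ is finite over both factors. A general $\tw$ has four distinct zeros $x_1,\dots,x_4$. The points of $\Gamma$ over it are given by $L+\alpha_1=x_i+x_j$, and $\rho$ takes a pair to the complementary pair. If $L+\alpha_1=x_1+x_2$, then the conic $\omega_L\tw_L=\pm d\theta_1\,d\theta_3$ consists of the two distinct lines $x_1x_2$ and $x_3x_4$. They meet at the point $\nu_L=d\theta_1\wedge d\theta_3$. The three partitions give three different conics. Hence $\Gamma$ is reduced, $\Gamma/\rho\to T$ is birational, and $T$ has bidegree $(3,3)$.

If $\alpha\notin C-C$, the pencil $|K-\alpha|$ has no base point and no three of the $x_i$ are collinear. Then $T$ is the discriminant of the family of conics $\omega\tw$. The pencil is not Galois, since $\alpha$ would then be invariant and so $4\alpha=0$. This leaves three types. In each of them we single out a component $\Gamma_0$ of $\Gamma$.
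\begin{enumerate}
\item[a)] \emph{Ordinary type}: the pencil has monodromy $S_4$ or $A_4$. Then $\Gamma_0=\Gamma$ is irreducible.
\item[b)] \emph{Difference type}: $\alpha=q-p$. Then $\Gamma=\Gamma_0\cup\rho\Gamma_0$, where $\Gamma_0=C+p-\alpha_1$. The sections $\omega$ and $\tw$ correspond to lines $\ell_p\ni p$ and $\ell_q\ni q$, with
\[
\dv\omega=\dv\ell_p-p+q,\qquad \dv\tw=\dv\ell_q-q+p,\qquad \omega\tw=\ell_p\ell_q .
\]
The curve $T$ is the birational image of $C$ under the projections from $p$ and $q$.
\item[c)] \emph{Bielliptic type}: the monodromy is dihedral of order $8$. Equivalently, $\alpha$ is a pull-back under a double covering $\pi:C\to\overline C$ of an elliptic curve. Then $\Gamma=\Gamma_0\cup\Gamma_1$, where $\Gamma_1=\pi^*\Pic^1(\overline C)-\alpha_1$, and both components are $\rho$-invariant.
\end{enumerate}
In all types the points $\nu_L$, $L\in\Gamma$, span the plane.

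Let $T_0\subset T$ be the image of $\Gamma_0$. Its degree over $\PP(\tV)$ is $2$ in the bielliptic type and $3$ otherwise. Let $e\in\CC(T_0)^*/\CC(T_0)^{*2}$ be the class of the double covering $\Gamma\to T$ over $T_0$.

\begin{lem}\label{recillas}
The curve $T_0\subset\PP(V)\times\PP(\tV)$ and the class $e$ determine $(C,\alpha)$.
\end{lem}

\begin{proof}
The class $e$ is trivial exactly in the difference type. There $C$ is the normalization of $T_0$, and the two projections give $K-p$ and $K-q$.

In the other types $e$ gives the covering $\Gamma_0\to\PP(\tV)$ up to birational equivalence. It has the same Galois closure as the pencil $C\to\PP(\tV)$. The groups $S_4$ and $A_4$ have one conjugacy class of subgroups of index $4$. The dihedral group has two classes of non-normal subgroups of index $4$, one giving $\Gamma_0$ and the other $C$. So we recover $C$ and $K-\alpha$.
\end{proof}

Consider $G(y,z)=S_1(y,z)S_3(z,y)$. It is a section of $K-\alpha$ in $y$ and of $K+\alpha$ in $z$, with values in $M_{13}$. In a local coordinate,
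\begin{equation}\label{G}
G(y,y+\epsilon)=-\epsilon^{-2}\big(1+\epsilon\,(u_1-u_3)(y)+\cdots\big),\qquad
\theta_1\theta_3G|_\Gamma=\tw_L(y)\,\omega_L(z).
\end{equation}
Let $N\subset M_{13}$ be the $4$-dimensional space spanned by $1$ and the components of $u_1-u_3$. Since $T$ lies on no $(1,1)$-curve, \eqref{G} shows that $\varphi\mapsto\theta_1\theta_3\varphi|_\Gamma$ induces an isomorphism
\begin{equation}\label{kummer}
M_{13}/N\cong(\tV\otimes V)^*
\end{equation}
onto the space of $(1,1)$-forms.

Now take a third point $\alpha_2\ne\alpha_1,\alpha_3$. Put $\alpha_4=\alpha_1+\alpha_3-\alpha_2$, so that $\rho\Theta_2=\Theta_4$. Let $\zeta$ be the $(1,1)$-form corresponding to $\theta_2\theta_4/\theta_1\theta_3\in M_{13}$. The Koszul resolution of $\Gamma$ gives
\begin{equation}\label{koszul}
H^0(\Gamma,\mathcal O(\Theta_i))=H^0(J,\mathcal O(\Theta_i))=\CC\theta_i\qquad(i=2,4).
\end{equation}

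\begin{lem}\label{third}
If $\Gamma_0\subset\Theta_2$, then $\alpha=q-p$ is of difference type and $\alpha_2-\alpha_1\in C-p$.
\end{lem}

\begin{proof}
In the difference type this follows from Riemann--Roch. In the other types, $\zeta$ would vanish on $T_0$, hence identically, so that $\Gamma\subset\Theta_2\cup\Theta_4$. The components of $\Gamma$ are $\rho$-invariant, so $\Gamma\subset\Theta_2$. This contradicts \eqref{koszul}.
\end{proof}

\section{Three translates of the theta divisor}\label{three}

We keep the triangle $\Delta=(\alpha_1,\alpha_2,\alpha_3)$. Put $V_{ij}=V_{\alpha_i-\alpha_j}$ and
\[
\cE=\cE_+\oplus\cE_-=(V_{12}\otimes V_{23}\otimes V)\oplus(V_{21}\otimes V_{32}\otimes\tV).
\]
Let $M=H^0(\mathcal O_J(\Theta_1+\Theta_2+\Theta_3))$, a space of dimension $27$. Let $W\subset M^*$ be the annihilator of $M_0=M_{12}+M_{23}+M_{13}$. The products
\[
F=S_1(x,z)S_2(y,x)S_3(z,y),\qquad \tF=S_1(z,x)S_2(x,y)S_3(y,z)
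\]
take values in $M$, and their residues along the diagonals take values in $M_0$. So we obtain a linear map
\[
r:W\longrightarrow\cE,\qquad r(\lambda)=(A,\tA)=(\lambda(F),\lambda(\tF)).
\]
Exchanging $\alpha_1$ and $\alpha_3$ exchanges the roles of $A$ and $\tA$.

We also put $Q=(u_1-u_2)\wedge(u_3-u_2)\in\Lambda^2H\otimes M$. It changes only by a sign when the vertices are permuted. We write $v=v(\lambda)$ for $\lambda(Q)$, viewed as a vector of $H^*\cong\Lambda^2H$. Under this identification, the Gaussian map $h\wedge h'\mapsto h\,dh'-h'dh$ is a non-zero multiple of $v\mapsto\partial_v\Phi$, and it is injective.

\subsection{Linear relations.}
For $\varphi\in M_{13}$ define
\[
D\varphi=d\varphi+(u_1+u_3-2u_2)\varphi=\frac{\theta_2\,d\psi-2\psi\,d\theta_2}{\theta_1\theta_2\theta_3}\in H\otimes M,\qquad \psi=\theta_1\theta_3\varphi .
\]

\begin{lem}\label{ward}
Let $\lambda\in W$ and $B(x;y,z)=\frac12\lambda(DG(y,z))(x)$. Then $B$ has at most a simple pole along $y=z$, whose residue is a fixed non-zero multiple of $\lambda(Q)$. Moreover
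\[
A(x,x,z)=B(x;x,z),\qquad \tA(x,x,y)=B(x;y,x).
\]
\end{lem}

\begin{proof}
By \eqref{G}, the polar part of $B$ is governed by $D1$ and $D(u_1-u_3)$. Put $n_i=u_i-u_2$. Then $D1=n_1+n_3$ has components in $M_0$. The tensor $du_i+du_2+n_i\otimes n_i$ has simple poles, so its components lie in $M_{i2}$. Therefore
\[
D(u_1-u_3)=du_1-du_3+(n_1+n_3)\otimes(n_1-n_3)\equiv n_3\otimes n_1-n_1\otimes n_3\pmod{M_0}.
\]
This proves the first assertion.

Put $\phi_1=\theta_1(L+z-x)$ and $\phi_3=\theta_3(L+x-z)$. Denote by a prime the derivative in $L$ along the tangent direction of $C$ at $x$. By \eqref{szego}, the numerator of $F$ at $y=x+\epsilon$ is $\phi_1(\theta_2-\epsilon\theta_2')(\phi_3+\epsilon\phi_3')+O(\epsilon^2)$. The coefficient of $\epsilon$ is
\[
\tfrac12\big(\theta_2(\phi_1\phi_3)'-2\theta_2'\phi_1\phi_3\big)+\tfrac12\theta_2(\phi_1\phi_3'-\phi_1'\phi_3).
\]
The last summand and the constant term contribute elements of $M_{13}$. The first summand gives $A(x,x,z)=B(x;x,z)$. The computation for $\tF$ is the same.
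\end{proof}

Let $B$ be any section with a simple pole along $y=z$ and residue in $\Lambda^2H$. On the small diagonal, its restrictions to $x=y$ and to $x=z$ differ by the Gaussian map of the residue. We scale the identification $H^*\cong\Lambda^2H$ so that this reads
\begin{equation}\label{wahl}
A(x,x,x)-\tA(x,x,x)=\partial_v\Phi .
\end{equation}

Choose bases $\omega_i$ of $V$ and $\tw_i$ of $\tV$. Consider the conic through $y$ and $z$
\[
g_{y,z}(x)=\big(\tw_1(x)\tw_2(y)-\tw_2(x)\tw_1(y)\big)\big(\omega_1(x)\omega_2(z)-\omega_2(x)\omega_1(z)\big).
\]

\begin{lem}\label{steiner}
There are linear maps $m:H^0(2K-\alpha)\to H\otimes\tV$ and $\widetilde m:H^0(2K+\alpha)\to H\otimes V$, acting on the variable $x$, such that for all $\lambda\in W$
\begin{equation}\label{key}
m\big(A(x,x,z)\big)-\widetilde m\big(\tA(x,x,y)\big)=\partial_vg_{y,z}\qquad\text{in }H\otimes\tV\otimes V .
\end{equation}
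If $\alpha\notin C-C$, they are non-zero multiples of the inverses of the multiplication maps.
\end{lem}

\begin{proof}
We prove the corresponding identity for the two restrictions of any $B$ with a simple pole and residue $v\in\Lambda^2H$. These $B$ form a vector bundle as $\alpha$ varies in $JC\setminus0$, and every $v$ occurs. The matrix of conics $\mu=(\tw_i\omega_j)$ has $\det\mu=\delta\Phi$ for a constant $\delta$.

Assume first that $\alpha\notin C-C$. For $y\ne z$ there is a unique bilinear form $b_{y,z}\in H^0(K-y)\otimes H^0(K-z)$ with $b_{y,z}(x,x)=g_{y,z}(x)$. Its alternating part is $\det(\cdot,\cdot,n)$, where the vector products $n\times y$ and $n\times z$ are holomorphic. So it has at most a simple pole along $y=z$. Put $B_v(x;y,z)=b_{y,z}(v,x)$. Then
\[
B_v(y;y,z)=\partial_vg_{y,z}(y),\qquad B_v(z;y,z)=0 .
\]
By the second equality the residue of $B_v$ vanishes on the diagonal, so it is alternating. On the small diagonal the two restrictions differ by $\partial_v\det\mu=\delta\,\partial_v\Phi$, so this residue is $\delta v$. Hence $\delta B-B_v\in H\otimes\tV\otimes V$.

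The maps $H\otimes V_{\pm\alpha}\to H^0(2K\pm\alpha)$ are isomorphisms, by the base point free pencil trick. So $\delta B-B_v$ can be computed from either of its restrictions. Comparing the two results gives \eqref{key}, with $m$ and $\widetilde m$ equal to $\delta$ times the inverse maps. In particular $\delta\ne0$.

The two components of $m(u)$ form the row $(u\omega_1,u\omega_2)\operatorname{adj}(\mu)/\Phi$, where the $u\omega_j$ are viewed as cubics. This expression is regular in $\alpha\ne0$, and the same holds for $\widetilde m$. So \eqref{key} extends to $\alpha\in C-C$ by continuity.
\end{proof}

For $t=(\omega,\tw)$, let $\Lambda_t\subset\cE$ be the $8$-dimensional space of pairs $(U\otimes\omega,\ \tU\otimes\tw)$.

\begin{prop}\label{product}
Let $t$ be general, and let $\lambda\in W$ satisfy $r(\lambda)=(U\otimes\omega,\tU\otimes\tw)\in\Lambda_t$. If $\alpha_1-\alpha_2=\alpha_2-\alpha_3$, assume that $U$ and $\tU$ are symmetric.
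\begin{enumerate}
\item[a)] If $v\ne0$, then $t\in T$ and $v$ is the unique singular point of the conic $\omega\tw$.
\item[b)] If $v=0$ and $\zeta(t)\ne0$, then $r(\lambda)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\omega_1=\omega$ and $\tw_1=\tw$.

a) The coefficient of $\tw_2\otimes\omega_2$ in \eqref{key} gives $\partial_v(\omega\tw)=0$. This suffices if $\alpha\notin C-C$. In the difference type we get $v=\ell_p\cap\ell_q$, and we must show that $v\in C$. If not, $\omega$ and $\tw$ have no common zero. Dividing \eqref{wahl} by $\omega\tw$ gives
\[
U(x,x)/\tw-\tU(x,x)/\omega=c\,d\log(\ell_q/\ell_p),\qquad c\ne0 .
\]
The residues of the $1$-form $U(x,x)/\tw$ then add up to $c(3-1)$, which is absurd.

b) Now $B=\sum h_{ij}\otimes\tw_i\otimes\omega_j$ is holomorphic. Lemma \ref{ward} gives
\[
h_{12}\tw_1+h_{22}\tw_2=0,\qquad h_{21}\omega_1+h_{22}\omega_2=0 .
\]
So $h_{22}$ vanishes on the moving parts of $\dv\tw$ and $\dv\omega$. These do not lie on one line. Thus $h_{22}=h_{12}=h_{21}=0$.

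As $v=0$, the map $\lambda\circ D$ kills $N$, and under \eqref{kummer} it is contraction with $2B$. The function $\varphi=\theta_2\theta_4/\theta_1\theta_3$ satisfies $D\varphi=(u_4-u_2)\varphi\in H\otimes M_{13}$. Hence $\zeta(t)h_{11}=0$. So $B=0$, and $U(x,x)=\tU(x,x)=0$.

Suppose, say, that $U\ne0$. Then the pencils $V_{12}$ and $V_{23}$ have the same moving part, and $U$ is the alternating tensor. By our symmetry assumption this forces $\alpha_1-\alpha_2=p_1-o$ and $\alpha_2-\alpha_3=p_2-o$, with distinct points $p_1,p_2,o\in C$. The pencils $V_{21}$ and $V_{32}$ then have different moving parts, so $\tU=0$.

Lemma \ref{ward} for the triangle $(\alpha_2,\alpha_3,\alpha_1)$ gives $B'\in H\otimes V_{21}\otimes V_{12}$ with
\[
B'(y;x,y)=0,\qquad B'(y;y,x)=U(x,y)\,\omega(y).
\]
By the first equality, $B'$ is the product of some $\omega'\in V_{21}$ with the generator of $\Lambda^2H^0(K-o)\subset H\otimes V_{12}$. By the second, $\dv\omega'=\dv\omega+p_2-o$. Since $o$ is a base point of $V_{21}$, we get $\dv\omega\ge2o$. This holds for at most one point of $\PP(V)$, so it fails for general $t$.
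\end{proof}

\subsection{A family of solutions.}
For $L\in\Gamma$ define $\lambda_L\in W$ by
\[
\lambda_L(\varphi)=\big(\theta_1\theta_2\theta_3\theta_4\,(\varphi-\rho^*\varphi)\big)(L).
\]
This is a $\rho$-anti-invariant section of $W\otimes\mathcal O(2,2)$ on $\Gamma$. Direct substitution gives $\lambda_L(Q)=2\zeta\nu_L$ and
\begin{gather*}
r_L:=r(\lambda_L)=(U_L\otimes\omega_L,\ \tU_L\otimes\tw_L),\\
U_L(x,y)=\theta_2\theta_4\big(s_1(x)t_3(y)S_2(y,x)+s_1(y)t_3(x)S_4(x,y)\big).
\end{gather*}
Thus $U_L$ is a section of $V_{12}\otimes V_{23}\otimes\mathcal O(1,2)$. Write $\dv s_1=x_1+x_2$ and $\dv t_3=x_3+x_4$. For general $L$, the tensor $U_L$ vanishes at
\begin{equation}\label{four}
(x_1,x_2),\quad(x_2,x_1),\quad(x_3,x_4),\quad(x_4,x_3).
\end{equation}

\begin{lem}\label{rank}
If $\Gamma_0\not\subset\Theta_2\cup\Theta_4$, then $U_L$ and $\tU_L$ have rank $2$ for general $L\in\Gamma_0$.
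\end{lem}

\begin{proof}
The values $U_L(x_1,x_4)$ and $U_L(x_3,x_2)$ are non-zero multiples of $\theta_4(L+x_4-x_1)$ and $\theta_2(L+x_3-x_2)$. After possibly exchanging $x_3$ and $x_4$, both arguments are general points of $\Gamma_0\cup\rho\Gamma_0$. So these values are non-zero, whereas $U_L(x_1,x_2)=0$. The case of $\tU_L$ is symmetric.
\end{proof}

Let $\langle\,,\rangle_\pm$ be the alternating form on $\cE_\pm$ given by area forms on its three factors. We regard $\Lambda_t$ also as a section of $\Lambda^8\cE\otimes\mathcal O(4,4)$. Let $\partial T\in H^0(\mathcal O_T(1,3))$ be the derivative along $\PP(V)$ of the equation of $T$. Finally let $Z=\Theta_1\cap\Theta_2\cap\Theta_3$. If $Z$ is finite, it has length $6$.

\begin{prop}\label{identities}
\emph{a)} If $\alpha\notin C-C$, then $\det U_L=c\,\zeta\,\partial T$ on $\Gamma$, for a constant $c\ne0$.

\emph{b)} If $Z$ is finite, then $\dim W=8$. Trivialize $\Lambda^8W$ and $\Lambda^{16}\cE$. There is a form $\Omega=c_+\langle\,,\rangle_++c_-\langle\,,\rangle_-$ on $\cE$ such that
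\begin{equation}\label{adj}
r(w)\wedge y\wedge\Lambda_t=(w\wedge\lambda_L)\;\Omega(r_L,y)
\end{equation}
for all $w\in\Lambda^7W$, $y\in\cE$ and $L\in\Gamma$, where $t=(\omega_L,\tw_L)$.
\end{prop}

\begin{proof}
We have $M_{12}\cap M_{23}=\CC$. If $Z$ is finite, \eqref{kummer} gives $(M_{12}+M_{23})\cap M_{13}=N$. So $\dim M_0=19$ and $\dim W=8$.

It suffices to prove both identities for a general triangle. Indeed, the curves $\Gamma$ form a flat family and all the data vary holomorphically. By Lemmas \ref{third} and \ref{rank}, the terms multiplied by $c$, or by $c_+$ and $c_-$, remain linearly independent at the given triangle. So the constants have finite limits, and $c\ne0$ by Lemma \ref{rank}.

Let $\Delta$ be general. The divisors $3x+y$ and $2x+2y$ depend on only two parameters, so $|K-\alpha|$ has $12$ simple branch points. Hence $\rho$ acts freely on $\Gamma$, and $T$ has geometric genus $4$, so it is smooth. Since $\alpha_2$ is general, $\zeta$ has $6$ distinct zeros on $T$, different from the $12$ zeros of $\partial T$.

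Where $\theta_2\theta_4=0$, the formula for $U_L$ shows that it has rank at most $1$. At a zero of $\partial T$ we have, say, $x_1=x_3$, and then $U_L(x_1,\cdot)=0$. As $\det U_L$ is a non-zero section of $\mathcal O_T(2,4)$, which has degree $18$, part a) follows. The zeros of $\det U_L$ are simple, so $U_L$ is nowhere zero.

Next we show that $r_L$ is orthogonal to $r(W)$. Define $U_L^\sharp\in V_{12}\otimes V_{23}$ by
\[
\langle U,U^\sharp_L\rangle=\big(\tw_L\wedge m(U(x,x))\big)(\nu_L)\qquad\text{for all }U\in V_{12}\otimes V_{23},
\]
and define $\tU^\sharp_L$ in the same way. The linear form $\tw_L\wedge m(U(x,x))$ takes at $x_i$ a fixed multiple of the value $U(x_i,x_i)$. Since $\nu_L$ lies on the line $x_1x_2$, the functional above is a combination of the evaluations at $(x_1,x_1)$ and $(x_2,x_2)$. So $U^\sharp_L$ vanishes at $(x_1,x_2)$ and $(x_2,x_1)$, and likewise at the other two points \eqref{four}. It is therefore proportional to $U_L$.

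Both tensors take values in $\mathcal O(1,2)$ and $U_L$ is nowhere zero, so the factor is constant. It is non-zero, because the three points $\nu_L$ over a general $\tw$ span the plane and $V_{12}V_{23}\not\subset H\tw$. The same holds for $\tU_L^\sharp$. Now wedge \eqref{key} with $\tw_L$ and $\omega_L$, and evaluate at $\nu_L$. The right-hand side vanishes, as $\nu_L$ is the singular point of $\omega_L\tw_L$. We get $\Omega(r_L,r(W))=0$ for a non-degenerate form $\Omega$ of the required shape, independent of $L$.

The left-hand side of \eqref{adj} vanishes if $w\wedge\lambda_L=0$, because $r_L\in\Lambda_t$. It also vanishes if $\Omega(r_L,y)=0$, because then $r(W)$, $y$ and $\Lambda_t$ all lie in the hyperplane $r_L^\perp$. So it is a multiple of the right-hand side. Both sides take values in $\mathcal O(4,4)$ and the right-hand side is nowhere zero. The factor is thus constant, and we absorb it into $\Omega$.
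\end{proof}

\begin{lem}\label{inj}
Assume that $Z$ is finite and that $\alpha_2-\alpha_1$ also has order at least $5$.
\begin{enumerate}
\item[a)] If $\varphi\in M$ and $\theta_1\theta_2\theta_3\varphi$ vanishes on the scheme $Z$, then $\varphi$ is congruent modulo $M_0$ to a linear combination of the components of $Q$.
\item[b)] The map $r$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
a) The restriction $\theta_1\theta_3\varphi|_\Gamma$ lies in the $7$-dimensional space $H^0(K_\Gamma)$. This space is spanned by the four invariant sections \eqref{kummer} and the three anti-invariant components of $\theta_1\theta_3Q|_\Gamma=\nu$. So we may assume that $\theta_1\theta_2\theta_3\varphi$ vanishes on $\Gamma$. Then $\varphi\in M_{12}+M_{23}$, by the Koszul resolution of $\Gamma$ and $H^1(\mathcal O_J(\Theta_2))=0$.

b) Let $r(\lambda)=0$. Then $v=0$ by \eqref{wahl}. By a) and local duality there is $\xi\in H^0(\mathcal O_Z)$ with
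\[
\lambda(\varphi)=\sum_{L\in Z}\Res_L(\xi\varphi),
\]
where Grothendieck residues are taken with respect to a volume form of $J$. By the residue theorem it suffices to show that $\xi$ is constant. The proof of Proposition \ref{product} shows that $B\in H\otimes\tw\otimes\omega$ for every general $t$. So $B=0$, and $\lambda$ kills $DM_{13}$.

Let $Y$ be the restriction of $H^0(\Theta_1+\Theta_3)$ to $Z$. It has dimension $3$, by \eqref{kummer} and \eqref{koszul}. Let $Y^\circ$ be the span of the partial derivatives of $\theta_2$ on $Z$. It also has dimension $3$: on the surface $\Theta_2$, the Koszul resolution of $Z$ and Kodaira vanishing give $H^0(\mathcal I_Z(\Theta_2))=0$. Neither space has base points. The residue theorem applied to $DM_{13}$ shows that $Y$ is the annihilator of $Y^\circ$ for the residue pairing. Hence $\xi Y\subset Y$. In the same way $\xi$ preserves the restriction $Y'$ of $H^0(\Theta_1+\Theta_2)$.

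If $\xi$ is not constant, the algebra $\CC[\xi]$ contains an element $\xi_0\ne0,1$ which is idempotent or has square zero. The algebra acts faithfully on $Y$. So we may assume that $\xi_0$ has rank one on $Y$, replacing an idempotent by $1-\xi_0$ if necessary.

Let $Z_0\subset Z$ be the Gorenstein subscheme defined by the annihilator of $\xi_0$. A hyperplane of $Y$ vanishes on $Z_0$, so $Z_0$ lies in a fibre of $J\to J/\rho$. Such a fibre is a pair of points or the first neighbourhood of a fixed point, so $Z_0$ has length at most $2$. Length $1$ is impossible, since $\xi_0Y\subset Y$ would then pair non-trivially with $Y^\circ$. So $Z_0$ has length $2$.

The element $\xi_0$ has rank one on $Y'$ too. This is clear if $\xi_0^2=0$. If $\xi_0$ is idempotent, the subscheme attached to $1-\xi_0$ has length $4$, so $1-\xi_0$ cannot have rank one. Hence $Z_0$ is contracted also by $J\to J/\rho'$, where $\rho'$ is the involution exchanging $\Theta_1$ and $\Theta_2$. Then $\rho L=\rho'L$ for $L\in Z_0$. This is impossible, since $\rho\rho'$ is a non-zero translation.
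\end{proof}

\section{Proof of the main Theorem}

Let $f$ and $f'$ be two coverings of degree $d\ge5$ of curves of genus $3$, with the same Prym variety $(P,\tau)$. Objects attached to $f'$ carry a prime. Let $\sigma$ generate the Galois group of $f$. Recall that the kernel $K(\tau)$ of the polarization equals $P\cap f^*JC$, and that it is the fixed locus of $\sigma$ on $P$.

\subsection{First step: recovering $\sigma$ and the theta functions.}
We use the following result.

\begin{prop}[{\cite[Proposition 2.1]{bnos}, \cite[Proposition 2.1]{bs}}]\label{group}
For $d\ge3$, the group of automorphisms of $(P,\tau)$ acting trivially on $K(\tau)$ is $\langle\sigma\rangle$ if $C$ is not hyperelliptic. If $C$ is hyperelliptic, it is the dihedral group $\langle\sigma,-j\rangle$ of order $2d$, where $j$ lifts the hyperelliptic involution.
\end{prop}

So $C$ is hyperelliptic if and only if $C'$ is, and we may assume that $\sigma=\sigma'$ on $P$. The hyperelliptic case is treated in Section \ref{hyp}, and we exclude it from now on. We choose $\eta$ and $\eta'$ so that $V_{i\eta}$ and $V_{i\eta'}$ are the same eigenspace of $\sigma$ on $T_0^*P$, for every $i$. Sections of line bundles on abelian varieties are viewed as canonical theta functions (see \cite[Ch.~3]{bl}).

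Let $\vartheta$ be the canonical theta function of the theta divisor of $\tC$, translated to $J\tC$ by the pull-back of a theta characteristic of $C$. For $b\in T_0f^*JC$, define a function on $T_0P$ by $\vartheta_b(u)=\vartheta(b+u)$.

\begin{lem}\label{bundle}
There is a unique line bundle $\cL$ of class $\tau$ all of whose canonical theta functions are $\sigma$-invariant. The functions $\vartheta_b$ span $H^0(\cL)$.
\end{lem}

\begin{proof}
The spaces $T_0f^*JC$ and $T_0P$ are orthogonal for the hermitian form $h$ of the polarization. So all the $\vartheta_b$ are sections of one bundle $\cL$. Their span is stable under the theta group, because $K(\tau)\subset f^*JC$. By irreducibility it is $H^0(\cL)$. The function $\vartheta$ is an eigenvector of $\sigma$ and is not identically zero on $T_0f^*JC$. So it is invariant, and so are the $\vartheta_b$.

Any other bundle of class $\tau$ is a translate $t_w^*\cL$, with sections $\exp(-\pi h(u,w))\,s(u+w)$, where $s\in H^0(\cL)$. If these are $\sigma$-invariant, translation by $w-\sigma^{-1}w$ fixes every divisor of $|\cL|$, so it is trivial. Then $w\in K(\tau)$ and $t_w^*\cL\cong\cL$.
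\end{proof}

\subsection{Second step: the cubic terms.}
Let $\Delta$ be a triangle with vertices in $\langle\eta\rangle$. Then $\cE_+$ and $\cE_-$ are summands of $(T_0^*P)^{\otimes3}$. Let $R_\Delta\subset\cE$ be the space formed by the corresponding components of $d^3s(0)$, for $s\in H^0(\cL)$. By the first step, \emph{$R_\Delta$ is the same for $f$ and $f'$}.

The translation by $\eta$ and the involution $\iota(L)=K-L$ generate a dihedral group acting on $J$. For $\varphi\in M$ put $\Sigma\varphi=\sum_\gamma\sgn(\gamma)\gamma^*\varphi$. Here $\gamma$ runs over this group, and the sign is $-1$ on the reflections. Let $W^0\subset M^*$ be the annihilator of $\ker\Sigma$. Each $M_{ij}$ is fixed by a reflection, so $W^0\subset W$.

\begin{prop}\label{cubic}
We have $R_\Delta=r(W^0)$.
\end{prop}

\begin{proof}
Being $\sigma$-invariant, $\vartheta_b$ has no linear term. So $d^3\vartheta_b(0)=\vartheta(b)\,d^3\log\vartheta_b(0)$ for general $b$. Let $b$ correspond to $f^*L$, with $L\in J$. The Szeg\H o kernel of $f^*L$ is $\frac1d\sum_iS_{L+i\eta}$. We substitute this in \eqref{fay} and collect characters. The components in $\cE$ are then a non-zero multiple of $((\Sigma F)(L),(\Sigma\tF)(L))$. The functionals $\varphi\mapsto(\Sigma\varphi)(L)$ span $W^0$.
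\end{proof}

We use two triangles, both with $\alpha_1=0$ and $\alpha=\alpha_3=\eta$:
\[
\Delta_1=(0,\lceil d/2\rceil\eta,\eta),\qquad \Delta_2=(0,-\eta,\eta).
\]
Since $d\ge5$, only one side of $\Delta_1$ equals $\pm\eta$.

\begin{lem}\label{residue}
For both triangles, $\Gamma_0\not\subset\Theta_2\cup\Theta_4$. Let $L\in\Gamma_0$. Then $\lambda_L\in W^0$ for $\Delta_1$, and $\lambda_L-\lambda_L\circ\iota^*\in W^0$ for $\Delta_2$.
\end{lem}

\begin{proof}
Let $I=\{\beta\in\langle\eta\rangle\mid\Gamma_0\subset\Theta_\beta\}$. By Lemma \ref{third}, either $I=\{0,\eta\}$ or $I\subset C-p$. As $C$ is not hyperelliptic, the differences of ordered pairs of distinct elements of $I$ are all different. In particular $I$ contains no three-term arithmetic progression and no pair with difference of order $2$. Each of our triangles, and its mirror image, is such a progression or contains such a pair. This gives the first assertion.

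Up to sign, each triangle has at most two different sides not of order $2$. So, besides $\{0,\eta\}$, at most one pair in $I$ differs by a side of the triangle. Choose $i\in\{1,3\}$ such that $\alpha_i$ does not belong to such a second pair.

Suppose $\Sigma\varphi=0$. Take the residue along $\Theta_i$, and then along $\Gamma_0$. Only the terms with poles along both $\Theta_1$ and $\Theta_3$ contribute. These terms add up to $(1-\rho^*)\varphi$ for $\Delta_1$, and to $(1-\rho^*)(1-\iota^*)\varphi$ for $\Delta_2$. Hence $\lambda_L(\varphi)=0$, respectively $\lambda_L(\varphi-\iota^*\varphi)=0$.
\end{proof}

\subsection{Third step: recovering the curve $T_0$.}

\begin{prop}\label{sameT}
We have $T_0=T_0'$ in $\PP(V)\times\PP(\tV)$.
\end{prop}

\begin{proof}
Use $\Delta_1$. Let $L\in\Gamma_0$ be general, with image $t$. By Lemmas \ref{rank} and \ref{residue}, $r_L$ is a non-zero element of $R_{\Delta_1}\cap\Lambda_t$. By Proposition \ref{cubic} it lies in $r'(W')$. We apply Proposition \ref{product} to $C'$. The symmetry assumption holds because third derivatives are symmetric tensors.

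We find $T_0\subset T'\cup\{\zeta'=0\}$, and $\zeta'\ne0$ by Lemma \ref{residue}. The only component of this union of degree at least $2$ over $\PP(\tV)$ is $T_0'$.
\end{proof}

In particular, $\eta$ is of bielliptic type if and only if $\eta'$ is. This case is treated in Section \ref{biell}. By Lemma \ref{recillas} it remains to prove that $e=e'$.

\subsection{Fourth step: recovering the double covering.}
Assume that $\eta$ is not of bielliptic type, and use $\Delta_2$. Then $\Gamma=\Gamma_0\cup\rho\Gamma_0$. So $Z$ is finite by Lemma \ref{residue}, and $r$ is injective by Lemma \ref{inj}.

The involution $\iota$ preserves $\Theta_1$ and exchanges $\Theta_2$ and $\Theta_3$. So it splits $W$ into eigenspaces $W^+\oplus W^-$. Its trace on $M$ is $1$, as for $H^0(\mathcal O_J(3\Theta_1))$. Its trace on $M_0$ is $1+8-4=5$. Indeed, it exchanges $M_{12}$ and $M_{13}$, which meet in the constants, and it fixes $M_{23}$, which meets their sum in dimension $4$. Hence $\dim W^+=2$ and $\dim W^-=6$.

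The first and third factors of $\cE_\pm$ coincide. So $\cE=\cE^s\oplus\cE^a$, the parts symmetric and antisymmetric in these factors, and $\dim\cE^a=4$. We have $\iota^*F(x,y,z)=-F(z,y,x)$, and the same for $\tF$. Therefore $r(W^-)\subset\cE^s$, and $\Pi:=r(W^+)$ is a plane in $\cE^a$. Let $a_L\in\Pi$ be the antisymmetric part of $r_L$.

\begin{lem}\label{span}
We have $R_{\Delta_2}=r(W^-)$, and the vectors $a_L$, $L\in\Gamma_0$, span $\Pi$.
\end{lem}

\begin{proof}
Clearly $W^0\subset W^-$. By Lemma \ref{residue} it suffices to show that the projections of the $\lambda_L$ span $W^+$ and $W^-$. So let $\varphi\in M$ be an eigenvector of $\iota$ killed by all the $\lambda_L$. We must show that $\varphi\in M_0$.

The meromorphic section $\theta_1\theta_3\varphi|_\Gamma$ is $\rho$-invariant. Its set of poles is the support of $\theta_1\theta_2\theta_3\varphi|_Z$. This set is thus invariant under $\rho$ and $\iota$, hence under translation by $\eta$. If it is empty, Lemma \ref{inj} and the formula $\lambda_L(Q)=2\zeta\nu_L$ give $\varphi\in M_0$.

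Otherwise $d\le6$, and some $L$ lies on all the $\Theta_{i\eta}$. Then $|f^*L|$ has degree $2d$ and dimension $d-1$. Castelnuovo's bound is $9$ for $d=5$ and $10$ for $d=6$, whereas $\tC$ has genus $2d+1$. So this system maps $\tC$ two-to-one onto a curve of genus at most $1$. The resulting involution commutes with $\sigma$ and descends to an involution of $C$. As $C$ is not hyperelliptic, both quotients are elliptic, and $f$ is the pull-back of an unramified covering between them. Thus $\eta$ is of bielliptic type, a contradiction.
\end{proof}

\begin{lem}\label{lagr}
The form $\Omega$ is non-degenerate on $\cE^a$, and $\Pi$ is a Lagrangian plane.
\end{lem}

\begin{proof}
For general $t\in T_0$, the space $r(W)\cap\Lambda_t$ is a line by Proposition \ref{product}. So the left-hand side of \eqref{adj} is not identically zero, but it vanishes for $y\in r(W)$. Thus $\Omega\ne0$ and $\Omega(r_L,r(W))=0$.

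If $c_-=0$, then $(\omega_L\wedge\omega_{L_1})\langle U_L,U_{L_1}\rangle=0$ for all $L,L_1\in\Gamma_0$. This gives $\det U_L=0$, contrary to Lemma \ref{rank}. Likewise $c_+\ne0$. Finally, $\cE^s$ and $\cE^a$ are orthogonal. So $\Omega(a_L,\Pi)=0$, and the $a_L$ span $\Pi$.
\end{proof}

\begin{prop}\label{samee}
We have $e=e'$.
\end{prop}

\begin{proof}
Trivialize $\mathcal O(1,0)$ and $\mathcal O(0,1)$ at the generic point $t$ of $T_0$, and work over an algebraic closure of $\CC(T_0)$. Since $\lambda_L$ is anti-invariant, $a=a_L$ is $\sqrt e$ times a non-zero vector defined over $\CC(T_0)$. The same holds for $a'$ and $\sqrt{e'}$. So it suffices to show that $a$ is the image of $a'$ under a constant linear map.

Let $\mathbf r$ generate $\Lambda^6R_{\Delta_2}$. The alternating form
\[
\Psi(x,y)=\mathbf r\wedge x\wedge y\wedge\Lambda_t\qquad(x,y\in\cE^a)
\]
is the same for both coverings. By \eqref{adj} there are constant area forms $[\,,]$ on $\Pi$ and $[\,,]'$ on $\Pi'$ such that, for all $y\in\cE^a$,
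\begin{equation}\label{psi}
\Psi(x,y)=[x,a]\,\Omega(a,y)\quad(x\in\Pi),\qquad \Psi(x,y)=[x,a']'\,\Omega'(a',y)\quad(x\in\Pi').
\end{equation}

Suppose first that $\Pi=\Pi'$. Then \eqref{psi} gives $a=ka'$ for a scalar $k$, and $k^2\Omega(a',\cdot)$ is a constant multiple of $\Omega'(a',\cdot)$. As $\Omega$ is non-degenerate, $k^2$ is an eigenvalue of a constant matrix. So $k\in\CC$.

Suppose now that $\Pi\ne\Pi'$. By Lemmas \ref{span} and \ref{lagr}, $\Omega(a,\cdot)$ is non-zero on $\Pi'$. For $x\in\Pi$ and $y\in\Pi'$, \eqref{psi} gives
\[
[x,a]\,\Omega(a,y)=-\Omega'(a',x)\,[y,a']'.
\]
This is an equality of non-zero decomposable tensors. So there is a scalar $k\ne0$ with $[x,a]=k\,\Omega'(a',x)$ and $[y,a']'=-k\,\Omega(a,y)$. In other words, $a=k\,\phi'(a')$ and $a'=k\,\phi(a)$, for constant linear maps $\phi:\Pi\to\Pi'$ and $\phi':\Pi'\to\Pi$. Then $k^{-2}$ is an eigenvalue of $\phi'\phi$, and again $k\in\CC$.
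\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be non-hyperelliptic. Then $T_0=T_0'$ by Proposition \ref{sameT}. Moreover $e=e'$, by Proposition \ref{samee} or by Proposition \ref{biellprop} below. Lemma \ref{recillas} gives $(C,\eta)\cong(C',\eta')$. The hyperelliptic case is Proposition \ref{hypprop} below.
\end{proof}

\section{Case of bielliptic coverings}\label{biell}

Here $Z$ contains a curve, so the fourth step does not apply. On the other hand, the triangle $\Delta_1$ already determines the double covering.

\begin{prop}\label{biellprop}
If $\eta$ and $\eta'$ are of bielliptic type, then $e=e'$.
\end{prop}

\begin{proof}
The component $\Gamma_1$ lies on every $\Theta_{i\eta}$, so $\zeta$ vanishes on its image. This image dominates both factors, so it is the curve $\zeta=0$. Hence the equation of $T$ is $\zeta$ times that of $T_0$. Proposition \ref{identities} gives
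\[
\det U_L=c\,\zeta^2\,\partial T_0\qquad\text{on }\Gamma_0,\qquad c\ne0.
\]

By Proposition \ref{product}, $R_{\Delta_1}\cap\Lambda_t$ is a line at the generic point $t$ of $T_0$. Choose a generator $(U\otimes\omega,\tU\otimes\tw)$ defined over $\CC(T_0)$. It can be taken to be the same for both coverings. Then $U_L=k\sqrt e\,U$ with $k\in\CC(T_0)^*$. So $e$ is the class of $\det U\cdot\partial T_0$ modulo squares. The same expression gives $e'$.
\end{proof}

\section{Case of hyperelliptic curves}\label{hyp}

The next statement is contained in \cite{bnos} and \cite{sh}, except when $d$ is a proper power of an odd prime. We give a short proof for all $d$. As in \cite{nos}, it starts from a quotient curve $C_0$ and an endomorphism $\beta$ of its Jacobian. An intersection number then takes the place of theta-duality.

\begin{prop}\label{hypprop}
If $C$ and $C'$ are hyperelliptic, then $f$ and $f'$ are isomorphic.
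\end{prop}

\begin{proof}
The inertia groups of $\tC\to\PP^1$ generate $\langle\sigma,j\rangle$, so every reflection $j$ has fixed points. Let $\pi:\tC\to C_0=\tC/\langle j\rangle$ be the quotient. Then $\pi^*$ identifies $JC_0$ with $(1+j)P$, and $\tau$ restricts to twice the principal polarization. The symmetric endomorphism $\beta=\sigma+\sigma^{-1}$ preserves $JC_0$.

On $T_0P$ we have $\tr\beta^2=4(d-2)$ and $\tr(\beta^2j)+\tr(\beta^2j\sigma)=0$. Replacing $j$ by $j\sigma$ if necessary, we may therefore assume that
\[
\tr(\beta^2\mid T_0JC_0)\ge2(d-2)\ge6 .
\]
By Proposition \ref{group}, $j$ acts on $P$ as a reflection $j'$ of the second covering. The Torelli Theorem then identifies $(C_0,\beta)$ with $(C_0',\beta')$.

The map $(\pi,\pi\sigma)$ sends $\tC$ birationally onto a curve $X\subset C_0\times C_0$. This curve is a correspondence of bidegree $(2,2)$ inducing $\beta$. The same holds for $X'$, so $X$ and $X'$ are numerically equivalent, and
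\[
X\cdot X'=X^2=8-2\tr(\beta^2\mid T_0JC_0)<0 .
\]
Both curves are irreducible, hence $X=X'$. On the normalization $\tC$, the first projection defines the involution $j$, and the exchange of the two factors induces $j\sigma$. So $X$ determines $(\tC,\sigma)$, and thus the covering.
\end{proof}

\end{document}
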